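\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{The axial anomaly in the chiral limit of lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}
We prove that the axial $U(1)$ symmetry is not effectively restored in weakly coupled $SU(N)$ lattice gauge theory with two flavours of overlap quarks. That is, $\chi_\pi-\chi_\delta$ does not tend to zero when the quark mass is removed after the infinite volume limit. The gauge action is admissible and the Wilson mass parameter is small, but nothing is assumed about the phase of the theory or the spectrum of its Dirac operator. To compare determinants in sectors of different index we continue them analytically through a single level crossing.

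\section{Introduction}

The McKean-Singer formula writes an index as a supertrace, and in the form given to it by Carey, Phillips, Rennie and Sukochev \cite{CPRS} the trace may be a trace per unit volume. For the Dirac operator of a four dimensional gauge theory the mean index per unit volume is zero, by reflection symmetry. It is an old question whether the index, in the guise of the axial anomaly, nevertheless has an effect which survives when first the volume tends to infinity and then the quark mass $m$ tends to zero.

With two flavours of quark the effect is measured by the difference $\chi_\pi-\chi_\delta$ of two susceptibilities which axial rotations interchange. The axial symmetry is said to be {\em effectively restored} if this difference tends to zero. Whether that happens at high temperature bears on the order of the chiral phase transition \cite{PW}, and is still disputed; see the review \cite{Di}.

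We show here that it does not happen in a class of lattice regularisations with exact chiral symmetry. The proof rests on two results. The first bounds the determinant of the Dirac operator from below after an instanton has been inserted into a locally flat but otherwise arbitrary gauge field. The second bounds the number of small Dirac eigenvalues by the chiral condensate at {\em larger} masses. It is this second estimate which lets us dispense with any hypothesis on the spectrum.

The limits of our treatment should be stated at the outset. The lattice spacing is fixed, and we do not determine the size of the effect in the continuum limit. The gauge action must suppress rough plaquettes, as is usual when one wants the overlap operator to be local \cite{HJL,Lu}. Finally the mass parameter $M$ of the Wilson kernel, for which any value in $(0,2)$ is legitimate, must be small, so the customary choice $M=1$ is not covered. The temperature is restricted only by requiring the lattice to contain a box of fixed size.

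The paper is arranged as follows. Section 2 fixes notation and records two elementary lemmas. Section 3 studies the Wilson-Dirac operator while an instanton grows out of the trivial field. A reader willing to accept Proposition \ref{path} may pass directly to the main theorem in Section 4. That theorem has three parts. The first is an inequality valid in every volume and at every mass, and is proved in Section 5. The other two concern the chiral limit and are deduced from it in Section 6.

We end with some comments on earlier work. The semiclassical theory of instantons \cite{tH,GPY} predicts our conclusion at high temperature, but does not give bounds. Cohen \cite{Co} argued for restoration. Lee and Hatsuda \cite{LH} and Evans, Hsu and Schwetz \cite{EHS} replied that in a fixed volume the sectors of index $\pm1$ prevent it, which leaves open the infinite volume limit. Aoki, Fukaya and Taniguchi \cite{AFT} took the limits in the correct order for overlap quarks, with an arbitrary gauge action and arbitrary $M$. Assuming certain analyticity properties, they deduced restoration throughout the chirally symmetric phase. Our theorem shows that their hypotheses cannot all hold for the models considered here. Giordano \cite{G1,G2} has derived the spectral features which must accompany either answer, and the assumptions involved remain under discussion \cite{AF}.

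Several of our tools are borrowed. The definition of the index by level crossings is due to Narayanan and Neuberger \cite{NN}. The single crossing caused by an instanton was observed numerically in \cite{EHN}, and its effect on the overlap operator is described in \cite{Cr}. The locality estimates follow \cite{CT,HJL}. Local resampling, and the use of subharmonicity to bound determinants from below, are familiar from the theory of random Schr\"odinger operators.

\section{Definitions and Background}

Fix $N\geq2$ and anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_4$ on $\C^4$. Put $\gamma=\gamma_1\gamma_2\gamma_3\gamma_4$, $P_\pm=(1\pm\gamma)/2$ and $f_\pm=P_\pm f$. A {\bf lattice} is a torus $\Lambda=\prod_{\mu=1}^4\Z/L_\mu\Z$, which we represent by a box in $\Z^4$ centred at the origin. We write $\Lambda_r=\{x:|x|_\infty\leq r\}$. A {\bf gauge field} $U$ assigns an element $U_\mu(x)\in SU(N)$ to each link, and $U_p$ denotes its holonomy around a plaquette $p$.

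On $\ell^2(\Lambda)\otimes\C^4\otimes\C^N$ let $(V_\mu f)(x)=U_\mu(x)f(x+e_\mu)$. Unless we say otherwise the boundary condition is antiperiodic in the fourth direction and periodic in the others, so that $1/L_4$ is the temperature. Set
$$\nabla_\mu=V_\mu-1,\qquad c_\mu=1-\tfrac12(V_\mu+V_\mu^{-1}),\qquad s_\mu=\tfrac1{2i}(V_\mu-V_\mu^{-1}),$$
$$B=\sum c_\mu,\qquad\Gamma=\sum\gamma_\mu s_\mu,\qquad W=B+i\Gamma,\qquad H=\gamma(W-M).$$
Here $W$ is the Wilson-Dirac operator and $0<M\leq1/2$. The operator $H$ is self-adjoint with $\|H\|\leq9$, and $\Delta:=\sum\nabla_\mu^*\nabla_\mu=2B$. The same definitions make sense on $\Z^4$. Since $c_\mu^2+s_\mu^2=2c_\mu$ we have
\begin{align}
H^2&=W^*W-M\Delta+M^2,\label{Hsq}\\
W^*W&=B^2+\Gamma^2+i[B,\Gamma]\nonumber\\
&=\Delta+\sum_{\mu\neq\nu}c_\mu c_\nu+\sum_{\mu<\nu}\gamma_\mu\gamma_\nu[s_\mu,s_\nu]+i[B,\Gamma],\label{weitz}\\
2c_\mu c_\nu&=\nabla_\mu^*c_\nu\nabla_\mu+\nabla_\mu^*[\nabla_\mu,c_\nu].\label{cc}
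\end{align}
The first term on the right of (\ref{cc}) is positive, and all the commutators are controlled by the plaquettes. So there is an absolute constant $C_1$ such that
\begin{equation}\label{gap}
\sup_p\|1-U_p\|\leq\epsilon\quad\Longrightarrow\quad W^*W\geq\Delta-C_1\epsilon,\qquad H^2\geq M^2-C_1\epsilon.
\end{equation}

When $H$ is invertible let $Q$ be its negative spectral projection. The {\bf overlap Dirac operator} \cite{Ne} and its version of mass $0<m\leq1$ are
$$D=\tfrac12\bigl(1+\gamma(1-2Q)\bigr),\qquad D_m=D+m(1-D).$$
They are normal, $0\leq|D|\leq1$, and $|D_m|^2=m^2+(1-m^2)|D|^2$. The determinant of $D_m$ is real because $\gamma D_m\gamma=D_m^*$. It never vanishes and equals $1$ at $m=1$, so $\det D_m=\det|D_m|\in(0,1]$. The index of $D$ is
$$\nu(U)=\Tr(\gamma|_{\ker D})=\rank Q-\rank P_-.$$
In the language of \cite[Section 3]{CPRS} this is the $(P_-\cdot Q)$-index of $P_-Q$. The quark propagator is $G=(1-D)D_m^{-1}$, and we put
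$$T=m|D_m|^{-2},\qquad S=\tfrac12(G+G^*)=(1-|D|^2)T,\qquad\mbox{so that}\quad0\leq S\leq T\leq S+m.$$
The McKean-Singer formula for $D$ reads $\nu=m\Tr(\gamma S)$. Thus a non-zero index forces $\Tr S\geq1/m$, but this bound is lost on dividing by the volume.

\begin{defn}
An {\bf $\epsilon_0$-admissible action} is a Borel class function $\sigma:SU(N)\to[0,\infty]$, invariant under inversion, such that
\begin{itemize}
\item[(1)] $\sigma(u)\geq\|1-u\|^2$ for all $u$, and $\sigma(u)=\infty$ if $\|1-u\|>\epsilon_0$;
\item[(2)] for some $\epsilon_1>0$ and $C$ we have $\sigma(u)\leq C\|1-u\|^2$ whenever $\|1-u\|\leq2\epsilon_1$.
\end{itemize}
A gauge field is {\bf admissible} if $\|1-U_p\|\leq\epsilon_0$ for all $p$.
\end{defn}

Examples are Wilson's action with a cut-off and actions of L\"uscher's type \cite{Lu}. We always have $C_1\epsilon_0<M^2$, so that $D$ is defined for admissible fields. The theory with $N_f\geq1$ flavours and coupling $g$ is the probability measure
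\begin{equation}\label{measure}
Z(m)^{-1}(\det D_m)^{N_f}\exp\Bigl(-g^{-2}\sum_p\sigma(U_p)\Bigr)dU,
\end{equation}
where $dU$ is normalised Haar measure. Its expectation is $\E_m$, and $\tau_m(X)=|\Lambda|^{-1}\E_m\Tr X$ is the trace per unit volume, so $\tau_m(1)=4N$. Translations preserve (\ref{measure}). Hence $\E_m\Tr(wX)=\tau_m(X)\sum_xw(x)$ when $w$ is a function on $\Lambda$ and $X$ is a function of $|D|$. Define
$$A_k(m)=\tau_m(S^k),\qquad\Sigma(m)=A_1(m),\qquad\NN_m(\lambda)=\tau_m(1_{|D|\leq\lambda}).$$
Then $\Sigma$ is the {\bf chiral condensate} and $\NN_m$ the integrated density of states. Up to a flavour factor the two susceptibilities are $\chi_\pi=\tau_m(G^*G)$ and $\chi_\delta=-\tau_m(G^2)$, whence
$$\chi_\pi-\chi_\delta=2A_2(m).$$

We quote one result, the lattice index theorem.

\begin{thm}[Adams \cite{Ad}]\label{adams}
Let $0<M<2$, and take a smooth connection on an $SU(N)$ bundle of topological charge $q$ over a flat four-torus with equal sides. Let $U$ consist of its parallel transports along the links of the periodic lattice with $2^k$ sites on each side. For all large $k$, $H(U)$ is invertible and $|\nu(U)|=|q|$.
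\end{thm}

For any idempotent $R$ put $K(R)=\frac{1+m}2\gamma+\frac{1-m}2(1-2R)$. Thus $K(Q)=\gamma D_m$ and $T=mK(Q)^{-2}$. The next lemma gives the change in the determinant when one vector is removed from the range of $Q$.

\begin{lemma}\label{exchange}
Let $Q$ be a self-adjoint projection, $K=K(Q)$, and $w=Qw$. Then
$$\det\bigl(K+(1-m)ww^*\bigr)=\bigl(1-\|w\|^2+\la w,mK^{-2}w\ra\bigr)\det K.$$
\end{lemma}

\begin{proof}
With $F=1-2Q$ one checks that $\frac{1-m}2(FK+KF)=K^2-m$. Multiply on both sides by $K^{-1}$ and take the expectation in $w$. As $Fw=-w$ this gives $(1-m)\la w,K^{-1}w\ra=\la w,mK^{-2}w\ra-\|w\|^2$. Now use the formula for the determinant of a rank one perturbation.
\end{proof}

\begin{lemma}\label{potential}
Let $\Omega\subset\C$ be a bounded convex open set, $J\subset\Omega$ a compact real interval of positive length and $\Omega'\subset\Omega$ compact. There is a constant $C$ with the following property. If $F$ is holomorphic on $\Omega$, $|F|\leq e^\beta$, and $|F(z_0)|\geq e^{-\beta}$ for some $z_0\in\Omega'$, then
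$$\frac1{|J|}\int_J\log|F(t)|\,dt\geq-C\beta.$$
\end{lemma}

\begin{proof}
The function $u=\beta-\log|F|$ is non-negative and superharmonic, and $u(z_0)\leq2\beta$. By the Riesz decomposition it is a non-negative harmonic function plus the potential of a positive measure for the Green function $\mathcal G$ of $\Omega$. The harmonic part is controlled on $J$ by Harnack's inequality. The function $\zeta\mapsto\int_J\mathcal G(t,\zeta)dt$ is bounded, harmonic off $J$, and zero on $\partial\Omega$. By the maximum principle it is at most $C\mathcal G(z_0,\zeta)$. Hence $\int_Ju\leq Cu(z_0)$.
\end{proof}

\section{The Wilson-Dirac Operator of a Growing Instanton}

$\spadesuit$ We need a path of gauge fields from the trivial field to an admissible instanton. The index changes along it, so eigenvalues of $H$ must cross zero. Knowing the net spectral flow is not enough, because we can afford to remove only {\bf one} vector from the range of $Q$. We shall therefore find a second level $E_*<0$ which no eigenvalue crosses until the level $0$ has become safe. This is the only place where $M$ has to be small. $\spadesuit$

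In this section we work on $\Z^4$ with fields equal to $1$ outside a finite box, and constants depend at most on $N$. The discrete Sobolev inequality, applied to $|f|$, gives for $f\in\ell^2$ and $r\geq1$
\begin{equation}\label{sob}
\|f\|_4\leq C_S\|\nabla f\|,\qquad\|1_{\Lambda_r}f\|\leq Cr\|\nabla f\|.
\end{equation}
Here $\|\nabla f\|^2=\la f,\Delta f\ra$, and the constants do not depend on the field. By (\ref{gap}) the free operator $H(1)$ has no spectrum in $(-M,M)$. As $H-H(1)$ has finite rank, any spectrum of $H$ in this interval consists of eigenvalues. If $H\phi=E\phi$, then (\ref{Hsq}) gives
\begin{equation}\label{virial}
\|W\phi\|^2+(M^2-E^2)\|\phi\|^2=M\|\nabla\phi\|^2.
\end{equation}

\begin{lemma}\label{compact}
For a compact family of fields, all trivial outside one box, there is $c>0$ such that $\|Wf\|^2\geq c\|\nabla f\|^2$ for all $f\in\ell^2$. If $M<c$ then $H$ has no spectrum in $(-M,M)$ for any field in the family.
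\end{lemma}

\begin{proof}
Otherwise there are a convergent sequence of fields and vectors $f_j$ with $\|\nabla f_j\|=1$ and $Wf_j\to0$. By (\ref{sob}) a subsequence converges pointwise to some $f\in\ell^4$, and $Wf=0$ for the limiting field. By (\ref{weitz}) and (\ref{cc}) we have $W^*W\geq\Delta-C1_{\Lambda_r}$ for a fixed $r$, so $f\neq0$.

The free operator $W(1)$ sends $f$ to a finitely supported vector. Its symbol is invertible for $p\neq0$, with inverse $O(|p|^{-1})$, and this is square integrable in four dimensions. So $W(1)f=W(1)f'$ for some $f'\in\ell^2$. The difference $f-f'$ has Fourier transform supported at $0$. It is thus a polynomial lying in $\ell^4$, and so vanishes. Now $f\in\ell^2$ and $\|\nabla f\|^2=2\,\mathrm{Re}\la f,Wf\ra=0$, a contradiction. The last assertion follows from (\ref{virial}).
\end{proof}

We next fix a smooth $SU(2)\subset SU(N)$ connection on a bundle over $\R^4$. It is to be trivialised on $|x|\geq1/2$, to vanish there, and to have charge $\pm1$. We also require its curvature term $\mathcal R=-\sum_{\mu<\nu}\gamma_\mu\gamma_\nu F_{\mu\nu}$ to satisfy
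\begin{equation}\label{selfdual}
\|\mathcal RP_-\|_{L^2}\leq(8C_S^2)^{-1}.
\end{equation}
To obtain one, take the instanton or anti-instanton \cite{BPST} for which $\mathcal RP_-=0$, of small radius $\rho$. Cut off its potential, in the singular gauge, between $|x|=1/4$ and $|x|=1/2$. This changes the curvature by $O(\rho^2)$.

For real $n\geq2$ let $I^n$ be the field of parallel transports along the links of $n^{-1}\Z^4$. We use frames obtained from the given trivialisation by transport inwards along rays, and a fixed frame at the origin. Then $I^n$ is continuous in $n$ and trivial outside $\Lambda_n$. Its plaquettes are $1+O(n^{-2})$, so by (\ref{gap}) there is $C_2\geq1$ with $W^*W\geq\Delta-C_2n^{-2}$.

\begin{lemma}\label{lich}
For all large $n$ the field $I^n$ has the following properties.

(1) $\|Bf\|^2\leq\|Wf\|^2+Cn^{-1}\|\nabla f\|^2$ for all $f\in\ell^2$.

(2) $\|\nabla f\|^2\leq2\|Wf\|^2$ if $\gamma f=-f$.
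\end{lemma}

\begin{proof}
Call an operator negligible if its quadratic form is $O(n^{-1}\|\nabla f\|^2)$. For $\mu\neq\nu$ and $a,b=\pm1$, expanding the holonomy gives
$$[V_\mu^a,V_\nu^b]=\bigl(ab\,n^{-2}F_{\mu\nu}(x/n)+O(n^{-3})\bigr)V_\nu^bV_\mu^a,$$
where the bracket is a multiplication operator supported in $\Lambda_{2n}$. By (\ref{sob}), dropping the $O(n^{-3})$ term and replacing $V_\nu^bV_\mu^a$ by $1$ are negligible changes. Summing over $a$ and $b$, we see that $[c_\mu,s_\nu]$ and $[s_\mu,s_\nu]+n^{-2}F_{\mu\nu}(x/n)$ are negligible. They remain so after multiplication by constant spin matrices. The last term of (\ref{cc}) is negligible too, its form being $O(n^{-2}\|\nabla f\|\,\|1_{\Lambda_{3n}}f\|)$.

The first expression in (\ref{weitz}) now gives (1). The second gives
$$W^*W\geq(1-C/n)\Delta+n^{-2}\mathcal R(x/n).$$
The $\ell^2$ norm of $x\mapsto n^{-2}\mathcal R(x/n)P_-$ converges to the left side of (\ref{selfdual}). So (2) follows from H\"older's inequality and (\ref{sob}).
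\end{proof}

\begin{prop}\label{levels}
There are $M_0>0$, $0<\theta<1/4$ and $n_0$ such that the following hold for $0<M\leq M_0$, with
$$E_*=-(1-\theta)M,\qquad n_1=(4C_2/M)^{1/2}\geq n_0.$$

(1) $H(I^n)$ is invertible for $n\geq n_1$.

(2) $H(I^n)-E_*$ is invertible for $n_0\leq n\leq n_1$.

(3) $H-E_*$ is invertible along a continuous path of fields from $1$ to $I^{n_0}$, all trivial outside one box.
\end{prop}

\begin{proof}
(1) If $H\phi=0$ then (\ref{virial}) gives $M\|\phi\|^2\leq\|\nabla\phi\|^2$. Together with $W^*W\geq\Delta-C_2n^{-2}$ it also gives $(1-M)\|\nabla\phi\|^2\leq C_2n^{-2}\|\phi\|^2$. So $\phi=0$ unless $Mn^2\leq2C_2$.

(2) Let $H\phi=E\phi$ with $|E|<M$ and $\|\nabla\phi\|=1$. With $a=M+E$ and $b=M-E$ the equation is $W\phi=a\phi_++b\phi_-$. Pairing with $\phi$ and taking real parts,
\begin{equation}\label{half}
\tfrac12=a\|\phi_+\|^2+b\|\phi_-\|^2.
\end{equation}
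Put $\zeta=(M+1/n)^{1/2}$. By (\ref{virial}), $\|a\phi_+\|\leq\|W\phi\|\leq\zeta$, and then $\|B\phi\|\leq C\zeta$ by Lemma \ref{lich}(1). The positive chirality part of the equation is $B\phi_++i\Gamma\phi_-=a\phi_+$. Hence $\|W\phi_-\|\leq C\zeta$, and Lemma \ref{lich}(2) yields $\|\nabla\phi_-\|\leq C\zeta$.

Choose a cut-off $0\leq\chi\leq1$ which is $0$ on $\Lambda_n$ and $1$ outside $\Lambda_{2n}$, with first and second differences $O(n^{-1})$ and $O(n^{-2})$. By (\ref{sob}),
$$\|(1-\chi)\phi_+\|\leq Cn,\qquad\|(1-\chi)\phi_-\|\leq Cn\zeta.$$
The vector $u=\chi\phi$ solves the {\em free} equation $(W(1)-aP_+-bP_-)u=h$, where $h=[W,\chi]\phi$ is supported in $\Lambda_{3n}$. Again by (\ref{sob}) we have $\|[\Gamma,\chi]f\|\leq C\|\nabla f\|$ and $\|[B,\chi]f\|\leq Cn^{-1}\|\nabla f\|$. Since $\Gamma$ reverses chirality and $B$ preserves it,
$$\|h_+\|\leq C\zeta,\qquad\|h_-\|\leq C.$$
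For the rest of this estimate $B$ and $\Gamma$ denote the free operators. Taking Fourier transforms,
$$u_+=d^{-1}\bigl((B-b)h_+-i\Gamma h_-\bigr),\qquad u_-=d^{-1}\bigl((B-a)h_--i\Gamma h_+\bigr),$$
where $d=(B-a)(B-b)+\Gamma^2\geq(2-2M)B+ab\geq B+ab$. We use the bounds $\Gamma^2\leq2B$ and $d\geq2(abB)^{1/2}$. We also use the dual of (\ref{sob}), which says that $\|B^{-1/2}h_\pm\|\leq Cn\|h_\pm\|$. The result is
$$\|u_+\|\leq C\bigl(n+n\zeta\sqrt{b/a}\bigr),\qquad\|u_-\|\leq C\bigl(1+n\zeta+n\sqrt{a/b}\bigr).$$
As $b\leq2M$ and $n\zeta\geq1$, Equation (\ref{half}) now gives $\frac12\leq C_3n^2(M\zeta^2+a)$, with a constant $C_3\geq1$. For $n\leq n_1$ this implies
$$\tfrac12\leq4C_2C_3\,(M+1/n+a/M).$$
Take $n_0$ large and $M_0$ small, so that $4C_2C_3(M_0+1/n_0)\leq1/4$. Then $a\geq2\theta M$, where $\theta=(32C_2C_3)^{-1}$. In particular $E\neq E_*$.

(3) Since $SU(N)$ is connected there is a path from $1$ to $I^{n_0}$ within a fixed box. Apply Lemma \ref{compact} to it. Finally decrease $M_0$ so that $M_0<c$ and $n_1\geq n_0$.
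\end{proof}

\begin{prop}\label{path}
Let $0<M\leq M_0$ and $\epsilon_1>0$. There are an integer $n$, a tree $\mathcal T$ which restricts to a spanning tree of $\Lambda_r$ for every integer $r\geq n$, numbers $0<t_0<t_1<t_2<1$, and a real analytic path of fields $I_t$, $0\leq t\leq1$, with these properties.

(1) $I_0=1$. Each $I_t$ is trivial on $\mathcal T$, and on all links having no endpoint in $\Lambda_{n-1}$.

(2) $H(I_t)-E_*$ is invertible for $0\leq t\leq t_1$, and $H(I_t)$ is invertible for $t_0\leq t\leq1$.

(3) All plaquettes of $I_t$ are within $\epsilon_1$ of $1$ for $t_2\leq t\leq1$.

(4) $\nu(I_1)=\pm1$ on some arbitrarily large periodic lattices.
\end{prop}

\begin{proof}
Choose $n_2>n_1$ so that for all $n'\geq n_2$ the plaquettes of $I^{n'}$ are within $\frac12\min(\epsilon_1,M^2/2C_1)$ of $1$. Follow the path of Proposition \ref{levels}(3) and then the fields $I^{n'}$, $n_0\leq n'\leq n_2$. Invertibility is an open condition, so this continuous path satisfies (2) and (3) for suitable $t_0,t_1,t_2$. On the periodic lattice of side $2^k$ the fields $I^{n'}$ with $n_2\leq n'\leq2^{k-2}$ all have the same index, by (\ref{gap}). For large $k$ this index is $\pm1$ by Theorem \ref{adams}, which gives (4).

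Take $n$ so large that the path is trivial outside $\Lambda_{n-1}$. Extend a spanning tree of the boundary of $\Lambda_n$ to $\Lambda_n$, then to $\Lambda_{n+1}$, and so on, obtaining $\mathcal T$. A gauge transformation supported in $\Lambda_{n-1}$, and continuous in $t$, makes the path trivial on $\mathcal T$. Finally approximate the finitely many non-trivial links uniformly by real analytic paths starting at $1$. A sufficiently close approximation retains (2), (3) and (4).
\end{proof}

\section{Statement of the Main Result}

An infinite volume limit is taken along a sequence of lattices $\Lambda^{(j)}$ at fixed $m$. We may keep $L_4$ fixed, which gives positive temperature, or let it grow. Since the limit need not exist, we write $\overline X(m)$ and $\underline X(m)$ for the upper and lower limits in $j$ of a quantity $X(m)$.

\begin{thm}[Persistence of the Axial Anomaly]\label{main}
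Let $N\geq2$, $N_f\geq1$ and $0<M\leq M_0$. Let $\sigma$ be an $\epsilon_0$-admissible action with $\epsilon_0\leq\theta M^2/2C_1$. There are $g_0,L_0,C>0$ such that the following hold for $0<g\leq g_0$ and for lattices all of whose sides are at least $L_0$.

1) For every such lattice and every $0<m\leq1$,
$$\tau_m(T^{N_f})\geq\exp\left(-\frac C{g^2}-C\int_m^1\Sigma(t)\,\frac{dt}t\right).$$

2) For any sequence of such lattices, if $\overline A_2(m)$ stays bounded as $m\to0$, then
$$\overline\Sigma(m)=O(m^{1/3})\qquad\mbox{and}\qquad\liminf_{m\to0}\underline A_{N_f}(m)>0.$$

3) For any sequence of such lattices,
$$\limsup_{m\to0}\overline A_{N_f}(m)>0\quad(N_f\geq2),\qquad\limsup_{m\to0}\overline\Sigma(m)\log(1/m)>0\quad(N_f=1).$$
In particular, for $N_f=2$ the axial symmetry is not effectively restored. In the infinite volume limit, $\chi_\pi-\chi_\delta$ is either unbounded or bounded away from zero as $m\to0$.
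\end{thm}

\begin{cor}\label{nogap}
For $N_f=2$ there are no $\alpha>0$ and $C'$ such that $\overline\NN_m(\lambda)\leq C'(\lambda+m)^{2+\alpha}$ for all small $m$ and all $\lambda>0$. In particular the Dirac spectrum has no gap at the origin uniformly in $m$, and its density does not vanish there like $\lambda^3$ uniformly in $m$.
\end{cor}

\section{The Inequality in Finite Volume}

We prove part 1) of Theorem \ref{main} in five subsections. The first two concern a single gauge field and produce a lower bound for a determinant. The next two integrate this bound over the gauge field, and the last expresses the answer in terms of the condensate. Constants may now depend on $N,N_f,M,\epsilon_0$ and $\sigma$, but not on $g$, $m$, $\Lambda$ or $U$. We fix the path of Proposition \ref{path}, with the $\epsilon_1$ belonging to $\sigma$.

\subsection{Inserting the Instanton}

Let $\ell>n$ and $\delta>0$, and suppose that the box representing $\Lambda$ contains $\Lambda_{\ell+1}$. Let $\FF$ be the set of admissible fields with $\|1-U_p\|\leq\delta$ for all plaquettes in $\Lambda_\ell$.

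Given any field $U$, pass to the gauge in which it is trivial on $\mathcal T\cap\Lambda_\ell$, the gauge transformation being $1$ at the origin and outside $\Lambda_\ell$. Multiply each link on the right by the corresponding link of $I_t$, and transform back. Call the result $U^t$. The links of $\mathcal T$ are unchanged, and the others are multiplied by group elements which depend only on the links of $\mathcal T$. So {\em for each $t$ the map $U\mapsto U^t$ is a bijection preserving Haar measure}. It alters only plaquettes in $\Lambda_n$.

We compute in the tree gauge. For $U\in\FF$ the links of $U^t$ in $\Lambda_\ell$ are then within $C_\ell\delta$ of those of $I_t$. Write $H_t=H(U^t)$, which extends holomorphically to complex $t$ near $[0,1]$. By (\ref{gap}) and our choice of $\epsilon_0$, the operator $H_0=H(U)$ has no spectrum in $|E|<(1-\theta/2)M$, an interval containing both $E_*$ and $0$.

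Let $\Omega_0$ and $\Omega_1$ be small convex complex neighbourhoods of $[0,t_1]$ and $[t_0,1]$. Let $\mathcal C_0$ and $\mathcal C_1$ be the circles with diameters $[-10,E_*]$ and $[-10,0]$. For a small $\alpha>0$ let $\omega(x)=\exp(-\alpha\,\mathrm{dist}(x,\Lambda_n))$, and note that $\Tr\omega^2\leq C$. Call an operator {\bf localised} if it equals $\omega Y\omega$ with $\|Y\|\leq C$.

\begin{lemma}\label{insert}
We can fix $\Omega_0,\Omega_1,\alpha,\ell$ and $\delta$ so that the following hold for all $U\in\FF$.

(1) The Riesz idempotents $P_t$ of $H_t$ for $\mathcal C_0$ ($t\in\Omega_0$) and $Q_t$ of $H_t$ for $\mathcal C_1$ ($t\in\Omega_1$) are defined and holomorphic, and $P_0=Q(U)$.

(2) $P_t-P_0$ and $Q_t-P_0$ are localised, and $\|\omega^{\pm1}Q_t\omega^{\mp1}\|\leq C$.

(3) For $t_0\leq t\leq t_1$, $Q_t-P_t$ is a self-adjoint projection of rank one.

(4) For $t_2\leq t\leq1$, the plaquettes of $U^t$ in $\Lambda_n$ are within $2\epsilon_1$ of $1$.
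\end{lemma}

\begin{proof}
Let $E=E_*$ with $t\in[0,t_1]$, or $E=0$ with $t\in[t_0,1]$. There is $0<\kappa<1$ such that $E$ is at distance at least $2\kappa$ from the spectra of $H(I_t)$ and of $H(U)$. Take $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $\Lambda_{n+1}$, $\chi_1$ is supported in $\Lambda_{\ell-1}$, and both functions have differences $O(1/(\ell-n))$. Compare $H_t$ with $H(I_t)$ on $\chi_1f$, and with $H(U)$ on $\chi_2f$. This gives
$$\|(H_t-E)f\|\geq\bigl(2\kappa-C/(\ell-n)-C_\ell\delta\bigr)\|f\|\geq\kappa\|f\|$$
when $\ell$ is large and then $\delta$ is small.

Moving $t$ slightly into the complex plane, and conjugating by $\omega^{\pm1}$, change $H_t$ by less than $\kappa/2$ if $\Omega_0,\Omega_1$ and $\alpha$ are small. So $R_t(z)=(z-H_t)^{-1}$ satisfies
\begin{equation}\label{CT}
\|R_t(z)\|,\ \|\omega^{\pm1}R_t(z)\omega^{\mp1}\|\leq2/\kappa\qquad(t\in\Omega_i,\ z\in\mathcal C_i).
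\end{equation}
The same bounds hold for $R_0$ on both circles, and for the fields $1$ and $I_1$ on $\Z^4$ on $\mathcal C_1$. This proves (1). Part (2) follows on integrating $R_t-R_0=R_t(H_t-H_0)R_0$, because $H_t-H_0$ is supported in $\Lambda_n$, where $\omega=1$.

For (3), $Q_t-P_t$ is the spectral projection of $H_t$ for $(E_*,0)$. By continuity its rank is
$$k=\rank Q_1-\rank P_0=\frac1{2\pi i}\oint_{\mathcal C_1}\Tr\bigl((H_1-H_0)R_0(z)R_1(z)\bigr)dz.$$
The integrand involves only matrix elements of $R_0R_1$ between points of $\Lambda_n$. Cut off to $\Lambda_{\ell-1}$ and use the resolvent identity and (\ref{CT}). The integrand then differs from that for the fields $1$ and $I_1$ on $\Z^4$ by at most $Ce^{-\alpha(\ell-n)}+C_\ell\delta$. So for large $\ell$ and small $\delta$ the integer $k$ is independent of $U$, of $\Lambda$ and of the boundary condition. Evaluate it at $U=1$, which has index zero, on a large periodic lattice. Proposition \ref{path}(4) gives $k=\pm1$, and being a rank, $k=1$.

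Part (4) follows from Proposition \ref{path}(3) for small $\delta$.
\end{proof}

\subsection{Continuing Through the Level Crossing}

The determinant of $D_m(U^t)$ jumps when the index changes, so it cannot itself be continued from $t=0$ to $t=1$. Instead we follow $P_t$ up to a time $t_*$ at which $Q_t$ is also available. From then on we follow $Q_t$, and account for the missing vector with Lemma \ref{exchange}. Put
$$X(U)=\Tr(\omega^2|D_m(U)|^{-1}),\qquad Y(U)=\Tr(\omega^2T(U)).$$

\begin{prop}\label{det}
For $U\in\FF$ and $0<m\leq1$,
$$\frac1{1-t_2}\int_{t_2}^1\left(\frac{\det D_m(U^t)}{\det D_m(U)}\,Y(U^t)\right)^{N_f}dt\geq e^{-C(1+X(U))}.$$
\end{prop}

\begin{proof}
Write $K_0=K(P_0)=\gamma D_m(U)$ and $\beta=1+X(U)$. As $K_0$ is self-adjoint and $|K_0|=|D_m(U)|$, we have $\|\omega K_0^{-1}\omega\|_1\leq X(U)$. So for any localised operator $\omega Y\omega$,
\begin{equation}\label{upper}
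\left|\frac{\det(K_0+\omega Y\omega)}{\det K_0}\right|=|\det(1+Y\omega K_0^{-1}\omega)|\leq e^{C\beta}.
\end{equation}
Thus $F(t)=\det K(P_t)/\det K_0$ is holomorphic and bounded by $e^{C\beta}$ on $\Omega_0$, and $F(0)=1$. By Lemma \ref{potential} there is $t_*\in[t_0,t_1]$ with $|F(t_*)|\geq e^{-C\beta}$.

Write $Q_{t_*}-P_{t_*}=vv^*$ with $\|v\|=1$. This projection is localised, so $\|\omega^{-1}v\|\leq C$. For $t\in\Omega_1$ define
$$\Phi(t)=\frac{\det\bigl(K(Q_t)+(1-m)Q_tvv^*Q_t\bigr)-\bigl(1-\la v,Q_tv\ra\bigr)\det K(Q_t)}{\det K_0}.$$
By Lemma \ref{insert}(2), both $K(Q_t)-K_0$ and $Q_tvv^*Q_t$ are localised. So $\Phi$ is holomorphic, and $|\Phi|\leq e^{C\beta}$ by (\ref{upper}). At $t_*$ we have $Q_{t_*}v=v$ and $K(Q_{t_*})+(1-m)vv^*=K(P_{t_*})$. Therefore $\Phi(t_*)=F(t_*)$, and a second application of Lemma \ref{potential} gives
$$\frac1{1-t_2}\int_{t_2}^1\log|\Phi(t)|\,dt\geq-C\beta.$$
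For $t\in[t_2,1]$ put $w=Q_tv$. Lemma \ref{exchange} identifies $\Phi$ as
$$\Phi(t)=\frac{\det D_m(U^t)}{\det D_m(U)}\,\la w,T(U^t)w\ra.$$
Moreover $\la w,T(U^t)w\ra\leq\|\omega^{-1}w\|^2\,\|\omega T(U^t)\omega\|\leq CY(U^t)$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Finding a Flat Box}

The numbers $\ell$ and $\delta$ are now fixed, and we take $L_0=2\ell+4$. In the next lemma it is essential that $g_0$ does not depend on the mass.

\begin{lemma}\label{flat}
There is $0<g_0\leq1$ such that $\FF$ has probability at least $3/4$ for all $g\leq g_0$, all $0<m\leq1$ and all lattices with sides at least $L_0$.
\end{lemma}

\begin{proof}
We first bound $Z(m)$ from below, using $\det D_m\geq|\det D|$. For $U=1$ the symbol of $|D|^2$ is
$$\tfrac12\Bigl(1+(B-M)\bigl((B-M)^2+\Gamma^2\bigr)^{-1/2}\Bigr).$$
This vanishes only at $p=0$, and is at least $c|p|^2$. Since $p_4$ is an odd multiple of $\pi/L_4$, it follows that $|\det D(1)|\geq e^{-C|\Lambda|}$.

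Let $\xi$ assign to each link an element of $su(N)$ of norm at most $1$. For complex $|z|<r_0$, with $r_0$ a small constant, $H(e^{z\xi})$ is within $M/2$ of $H(1)$. The Riesz idempotent for $\mathcal C_1$ then defines $D(e^{z\xi})$ as a bounded holomorphic function of $z$, so its determinant is at most $e^{C|\Lambda|}$ in modulus. For small $r>0$, Lemma \ref{potential} and Jensen's inequality give
$$\frac2r\int_{r/2}^r|\det D(e^{t\xi})|^{N_f}dt\geq e^{-C_r|\Lambda|}.$$
For $r/2\leq t\leq r$ the fields $e^{t\xi}$ have $\sigma(U_p)\leq Cr^2$. The map $\xi\mapsto e^{t\xi}$ is injective, with Jacobian at least $e^{-C_r|\Lambda|}$. Integrating over $\xi$ and averaging over $t$,
$$Z(m)\geq\exp\bigl(-(Cr^2g^{-2}+C_r)|\Lambda|\bigr).$$

On the other hand $\det D_m\leq1$, so $\E_m\exp(g^{-2}\sum_p\sigma(U_p))\leq Z(m)^{-1}$. Jensen's inequality and translation invariance now give, for every plaquette,
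$$\E_m\|1-U_p\|^2\leq\E_m\sigma(U_p)\leq Cr^2+C_rg^2.$$
Choose $r$ small and then $g_0$ small. Chebyshev's inequality, summed over the plaquettes of $\Lambda_\ell$, proves the lemma.
\end{proof}

\subsection{Integrating Out the Gauge Field}

\begin{lemma}\label{integrated}
For $g\leq g_0$ and $0<m\leq1$,
$$\tau_m(T^{N_f})\geq\exp\bigl(-Cg^{-2}-C\tau_m(|D_m|^{-1})\bigr).$$
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the subset of $\FF$ on which $X\leq4\E_mX$. It has probability at least $1/2$, and $\E_mX\leq C\tau_m(|D_m|^{-1})$. Let $\varrho$ be the density (\ref{measure}). For $U\in\FF$ and $t\in[t_2,1]$, Lemma \ref{insert}(4) shows that passing from $U$ to $U^t$ raises $\sum_p\sigma(U_p)$ by at most $C$. So
$$\varrho(U^t)\geq e^{-C/g^2}\varrho(U)\left(\frac{\det D_m(U^t)}{\det D_m(U)}\right)^{N_f}.$$
Since $U\mapsto U^t$ preserves Haar measure, $\E_mY^{N_f}\geq\int_{\mathcal E}\varrho(U^t)Y(U^t)^{N_f}dU$ for each such $t$. Averaging over $t$ and using Proposition \ref{det},
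$$\E_mY^{N_f}\geq\tfrac12\exp\bigl(-Cg^{-2}-C-C\tau_m(|D_m|^{-1})\bigr).$$
Finally $Y^{N_f}\leq(\Tr\omega^2)^{N_f-1}\Tr(\omega^2T^{N_f})$ by H\"older's inequality. The expectation of the right side is at most $C\tau_m(T^{N_f})$. As $g\leq1$, the remaining constants can be absorbed in $Cg^{-2}$.
\end{proof}

\subsection{Counting the Small Eigenvalues}

If there are many small eigenvalues then the partition function rises steeply with the mass. The condensate is the rate at which it rises.

\begin{lemma}\label{count}
For $m\leq\lambda\leq1/2$ we have
\begin{equation}\label{wegner}
\NN_m(\lambda)\leq3\int_m^{2\lambda}\Sigma(t)\,dt.
\end{equation}
Consequently, for $0<m\leq1$,
$$\tau_m(|D_m|^{-1})\leq16N+24\int_m^1\Sigma(t)\,\frac{dt}t.$$
\end{lemma}

\begin{proof}
Since $\frac d{dm}\log\det D_m=\Tr S$, we have $\frac d{dm}\log Z=N_f|\Lambda|\Sigma$. By Jensen's inequality,
$$\int_m^{2\lambda}\Sigma(t)\,dt=\frac1{N_f|\Lambda|}\log\frac{Z(2\lambda)}{Z(m)}\geq\frac1{|\Lambda|}\,\E_m\log\frac{\det D_{2\lambda}}{\det D_m}.$$
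An eigenvalue $x$ of $|D|$ contributes the factor $(m^2+(1-m^2)x^2)^{1/2}$ to $\det D_m$. This is non-decreasing in $m$. When $x\leq\lambda$ it grows by a factor of at least $\sqrt2$ as $m$ is raised to $2\lambda$. As $2/\log2<3$, this proves (\ref{wegner}).

Next, $|D_m|\geq\max(m,|D|)$. Summing over the values $\lambda_k=2^km\leq1/2$, $k\geq0$,
$$\tau_m(|D_m|^{-1})\leq16N+2\sum_k\NN_m(\lambda_k)/\lambda_k.$$
Insert (\ref{wegner}) and use $\sum_{\lambda_k\geq t/2}\lambda_k^{-1}\leq4/t$.
\end{proof}

Lemmas \ref{integrated} and \ref{count} together prove part 1) of Theorem \ref{main}.

\section{The Chiral Limit}

In this section $g\leq g_0$ and the sequence of lattices are fixed, and constants may depend on both. The inequality of part 1) gives a bound independent of $m$ once $\Sigma(t)/t$ is integrable. We show that this is automatic unless $\chi_\pi-\chi_\delta$ is unbounded. Since $\Sigma(t)\leq4N/t$, Fatou's lemma lets us take upper limits in $j$ under integrals over $[m,1]$.

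\begin{prop}\label{third}
If $\overline A_2(m)$ is bounded as $m\to0$, then $\overline\Sigma(m)\leq Cm^{1/3}$ for $0<m\leq1$.
\end{prop}

\begin{proof}
As $S\leq1/m$, the function $\overline A_2$ is bounded on all of $(0,1]$. By the Cauchy-Schwarz inequality so is $\overline\Sigma$. Then (\ref{wegner}) gives
$$\overline\NN_m(\lambda)\leq C\lambda\qquad(\lambda\geq m),$$
the case $\lambda>1/2$ being trivial. Split the spectrum of $|D|$ at some $\lambda\geq m$. Below $\lambda$ use the Cauchy-Schwarz inequality, and above it use $S\leq m|D|^{-2}$. This gives
$$\Sigma(m)\leq\bigl(A_2(m)\NN_m(\lambda)\bigr)^{1/2}+\sum_{k\geq0,\ 2^k\lambda\leq1}\frac{m\,\NN_m(2^{k+1}\lambda)}{(2^k\lambda)^2}.$$
The sum is finite, so $\overline\Sigma(m)\leq C(\lambda^{1/2}+m/\lambda)$. Take $\lambda=m^{2/3}$.
\end{proof}

\begin{proof}[Proof of parts 2) and 3) of Theorem \ref{main}]
Suppose that $\overline A_2$ is bounded. By Proposition \ref{third}, the integral $\int_m^1\overline\Sigma(t)\,dt/t$ is bounded independently of $m$. So by part 1) there is $c>0$ with $\liminf_j\tau_m(T^{N_f})\geq c$ for every $m$. Since $T\leq S+m$, Minkowski's inequality gives
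$$\underline A_{N_f}(m)^{1/N_f}\geq c^{1/N_f}-(4N)^{1/N_f}m.$$
This proves 2).

Now let $N_f\geq2$ and suppose that $\overline A_{N_f}(m)\to0$. By H\"older's inequality $\overline A_2$ is bounded, and 2) gives a contradiction. For $N_f=2$ the final assertion of 3) restates 2).

Lastly let $N_f=1$ and suppose that $\overline\Sigma(m)=o(1/\log(1/m))$. Then
$$\int_m^1\overline\Sigma(t)\,\frac{dt}t=o(\log\log(1/m)).$$
Part 1) now gives $\underline\Sigma(m)+4Nm\geq c\,(\log(1/m))^{-1/2}$ for small $m$, which is again a contradiction.
\end{proof}

It remains to deduce Corollary \ref{nogap}.

\begin{proof}[Proof of Corollary \ref{nogap}]
We may assume that $\alpha<2$. Since $S\leq m\max(m,|D|)^{-2}$, the supposed bound gives
$$\overline A_2(m)\leq C\sum_{k\geq0}\frac{m^2(2^km)^{2+\alpha}}{(2^km)^4}\leq Cm^\alpha.$$
This contradicts part 3) of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{CPRS}

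\bibitem[Ad]{Ad} D. H. Adams, {\em On the continuum limit of fermionic topological charge in lattice gauge theory}, J. Math. Phys. {\bf 42} (2001), 5522; hep-lat/0009026.

\bibitem[AF]{AF} S. Aoki, H. Fukaya, {\em Reply to ``Comment on `Chiral symmetry restoration, the eigenvalue density of the Dirac operator, and the axial U(1) anomaly at finite temperature'\,''}, arXiv:2606.10462.

\bibitem[AFT]{AFT} S. Aoki, H. Fukaya, Y. Taniguchi, {\em Chiral symmetry restoration, eigenvalue density of Dirac operator and axial U(1) anomaly at finite temperature}, Phys. Rev. D {\bf 86} (2012), 114512; arXiv:1209.2061.

\bibitem[BPST]{BPST} A. A. Belavin, A. M. Polyakov, A. S. Schwartz, Yu. S. Tyupkin, {\em Pseudoparticle solutions of the Yang-Mills equations}, Phys. Lett. B {\bf 59} (1975), 85.

\bibitem[CPRS]{CPRS} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev, {\em The local index formula in semifinite von Neumann algebras II: the even case}, Adv. Math. {\bf 202} (2006), 517.

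\bibitem[Co]{Co} T. D. Cohen, {\em The high temperature phase of QCD and $U(1)_A$ symmetry}, Phys. Rev. D {\bf 54} (1996), R1867.

\bibitem[CT]{CT} J. M. Combes, L. Thomas, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. {\bf 34} (1973), 251.

\bibitem[Cr]{Cr} M. Creutz, {\em Transiting topological sectors with the overlap}, hep-lat/0208026.

\bibitem[Di]{Di} H.-T. Ding, {\em Axial $U(1)$ symmetry breaking in hot QCD: from topology to the chiral phase transition}, arXiv:2609.21907.

\bibitem[EHN]{EHN} R. G. Edwards, U. M. Heller, R. Narayanan, {\em The hermitian Wilson-Dirac operator in smooth SU(2) instanton backgrounds}, hep-lat/9801015.

\bibitem[EHS]{EHS} N. Evans, S. D. H. Hsu, M. Schwetz, {\em Topological charge and $U(1)_A$ symmetry in the high temperature phase of QCD}, Phys. Lett. B {\bf 375} (1996), 262.

\bibitem[G1]{G1} M. Giordano, {\em Constraints on the Dirac spectrum from chiral symmetry restoration}, arXiv:2404.03546.

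\bibitem[G2]{G2} M. Giordano, {\em Dirac spectrum in the chirally symmetric phase of a gauge theory. I, II}, arXiv:2510.24381, arXiv:2510.24392.

\bibitem[GPY]{GPY} D. J. Gross, R. D. Pisarski, L. G. Yaffe, {\em QCD and instantons at finite temperature}, Rev. Mod. Phys. {\bf 53} (1981), 43.

\bibitem[HJL]{HJL} P. Hern\'andez, K. Jansen, M. L\"uscher, {\em Locality properties of Neuberger's lattice Dirac operator}, Nucl. Phys. B {\bf 552} (1999), 363.

\bibitem[tH]{tH} G. 't Hooft, {\em Computation of the quantum effects due to a four-dimensional pseudoparticle}, Phys. Rev. D {\bf 14} (1976), 3432.

\bibitem[LH]{LH} S. H. Lee, T. Hatsuda, {\em $U_A(1)$ symmetry restoration in QCD with $N_f$ flavors}, Phys. Rev. D {\bf 54} (1996), R1871.

\bibitem[Lu]{Lu} M. L\"uscher, {\em Abelian chiral gauge theories on the lattice with exact gauge invariance}, Nucl. Phys. B {\bf 549} (1999), 295.

\bibitem[NN]{NN} R. Narayanan, H. Neuberger, {\em A construction of lattice chiral gauge theories}, Nucl. Phys. B {\bf 443} (1995), 305.

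\bibitem[Ne]{Ne} H. Neuberger, {\em Exactly massless quarks on the lattice}, Phys. Lett. B {\bf 417} (1998), 141.

\bibitem[PW]{PW} R. D. Pisarski, F. Wilczek, {\em Remarks on the chiral phase transition in chromodynamics}, Phys. Rev. D {\bf 29} (1984), 338.

\end{thebibliography}
\end{document}
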